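\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,236mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ov}{\overline}

\begin{document}

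\title[Finite groups acting on smooth quartic threefolds]{A short proof of the classification of finite groups acting on smooth quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that the finite groups acting faithfully on smooth complex quartic threefolds are the subgroups of $17$ maximal groups. We give a short proof, by hand, that includes the existence and the maximality of these groups. It combines one inequality between eigenvalue multiplicities with standard finite group theory, and it uses no earlier classification of actions on quartic curves, surfaces or threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite symmetry groups of smooth plane quartics and of smooth cubic surfaces are a classical subject (see \cite[Chapters~6 and~9]{Dol12}). In higher dimension, complete lists have been obtained with the help of computers for quintic threefolds \cite{OY19}, cubic threefolds \cite{WY20}, and cubic fourfolds and fivefolds \cite{YYZ24}. Zhu recently settled the case of quartic threefolds. The purpose of this paper is to give a simpler proof of that result.

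\begin{theorem}[{\cite[Theorem~1.1]{Zhu26}}]\label{thm:main}
Up to isomorphism, the finite groups that act faithfully on some smooth complex quartic threefold are precisely the subgroups of the groups $G_1,\dots,G_{17}$ below. None of these $17$ groups embeds into another.
$$
\begin{array}{rlr@{\qquad}rlr}
\hline
j&G_j&|G_j|&j&G_j&|G_j|\\
\hline
1&C_4^4\rtimes S_5&30720&10&(C_4.A_4)\times C_9&432\\
2&\PSL(2,7)\times(C_4.A_4)&8064&11&C_5\rtimes(C_{16}\rtimes C_4)&320\\
3&C_4.(C_2^4\rtimes S_5)&7680&12&C_{61}\rtimes C_5&305\\
4&\PSL(2,7)\times(C_4^2\rtimes C_2)&5376&13&C_9\times(C_4^2\rtimes C_2)&288\\
5&(C_4.A_4)\times(C_4^2\rtimes S_3)&4608&14&C_8.S_4&192\\
6&(C_4.A_4)^2\rtimes C_2&4608&15&C_{108}&108\\
7&C_4.\PSL(2,7)&672&16&C_{81}&81\\
8&\GL(2,5)&480&17&C_3\times D_{18}&54\\
9&C_4.S_5&480&&&\\
\hline
\end{array}
$$
\end{theorem}

The extensions in the table are specified in Section~\ref{sec:examples}.

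In \cite{Zhu26}, the theorem is derived from a finer classification, up to conjugacy in $\PGL(5,\C)$, which we do not reprove. That argument runs through the ways of decomposing $\C^5$ into primitive blocks, as in \cite{YYZ25}. It first classifies the abelian actions, starting from Zheng's theorem on cyclic ones \cite{Zhe22}. It also uses the lists of primitive groups of degree at most five, the automorphism groups of plane quartics, and the classification of quartic surfaces with a primitive group of symmetries \cite{AOT24}. The examples and the maximality of the $G_j$ are checked by computer algebra.

Our proof is organized by normal subgroups. Call a linear group \emph{decomposable} if it fixes a sum of smooth quartic forms on subspaces that it permutes. Such groups are handled by induction on the dimension. In an indecomposable group, every abelian normal $2$-subgroup is cyclic, so a theorem of P.~Hall describes the largest normal $2$-subgroup $Q$. Two cases remain. If a prime $p\geq5$ divides the order, a single normal subgroup places the group in one of the examples (Section~\ref{sec:large}). If the order is $2^a3^b$, then $Q$ and a Sylow $3$-subgroup generate a subgroup of index at most two, and the few possibilities can be read off (Section~\ref{sec:small}). Besides textbook group theory, we quote only the normal form of a binary quartic, the quartic invariants of Klein and Edge, and the classical list of the six simple groups with a projective representation of degree at most five. No computer calculation is needed.

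Several ingredients come from earlier work. Lemma~\ref{lem:gradient} is a coordinate-free form of familiar smoothness criteria (cf.\ \cite{GAL13}, \cite[Section~3]{OY19}, \cite[Section~5]{YYZ25}). Hall's theorem and the generalized Fitting subgroup are standard tools for primitive linear groups (cf.\ \cite{Col08}). From Zhu's treatment of monomial groups \cite[Section~5]{Zhu26} we take the following ideas: replacing a form by the sum of its restrictions to eigenspaces, the argument that $3$-subgroups are abelian, the extraction of Klein forms, the use of the Fitting subgroup, and the distinction between cyclic normal subgroups of order $4$, $8$ and $16$. We prove what we need of them. The saving comes from applying them to all groups at once, so that the analysis of primitive blocks can be dropped. The examples are not new either: they appear in \cite[Example~3.1]{Zhu26}, and many are classical.

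\section{Notation and conventions}\label{sec:notation}

\noindent{\bf (2.1)} Throughout, $V$ is a complex vector space of dimension $n\leq5$. We put $\xi_m=e^{2\pi i/m}$, $\omega=\xi_3$ and $\mu=\langle iI\rangle\subset\GL(V)$, and we identify permutations with permutation matrices. A quartic form $F$ on $V$ is \emph{smooth} if its differential $dF_v$ is nonzero for all $v\neq0$. Its stabilizer in $\GL(V)$ is $\Aut(F)$.

A finite group $\Gamma\subset\GL(V)$ is \emph{admissible} if it contains $\mu$ and fixes a smooth quartic form. The letter $\Gamma$ always denotes an admissible group, and $F$ a smooth quartic form fixed by it. The scalars in $\Gamma$ form the group $\mu$, and we write $\ov\Gamma=\Gamma/\mu$. A smooth quartic threefold is anticanonically embedded, so its automorphisms are projective. Hence Theorem~\ref{thm:main} concerns the groups $\ov\Gamma$ with $n=5$. If $\Gamma$ is admissible in dimension $n<5$, then $\Gamma\times\mu$ fixes $F+x_{n+1}^4$ and $\ov{\Gamma\times\mu}\cong\Gamma$. In particular, an admissible group in dimension four acts faithfully on a smooth quartic threefold.

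\smallskip
\noindent{\bf (2.2)} We call $\Gamma$ \emph{decomposable} if it permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$ into $k\geq2$ nonzero subspaces and fixes a form $f_1+\dots+f_k$, where $f_j$ is a smooth quartic form on $V_j$. This form need not be $F$. For instance, it is enough that $\Gamma$ permutes the $V_j$ and that each $F|_{V_j}$ is smooth.

\smallskip
\noindent{\bf (2.3)} We write $C_m$, $D_m$ and $Q_8$ for cyclic, dihedral and quaternion groups of the indicated order, $\circ$ for a central product, and $O_p(G)$ for the largest normal $p$-subgroup of $G$. A \emph{component} of $G$ is a quasisimple subnormal subgroup. We use the character tables of $\SL(2,5)$ and $\SL(2,7)$ \cite{Atlas} and the following facts on finite groups.
\begin{enumerate}
\item[(a)] Distinct components of $G$ commute. The product of all components and all $O_p(G)$ contains its centralizer in $G$ \cite[Section~31]{Asc00}.
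\item[(b)] (P.~Hall) A $2$-group whose characteristic abelian subgroups are all cyclic is a central product $E\circ D$, where $E$ is trivial or extraspecial, and $D$ is either cyclic, or dihedral, semidihedral or quaternion of order at least $16$ \cite[(23.9)]{Asc00}.
\item[(c)] A $3'$-group of automorphisms of an abelian $3$-group $P$ acts faithfully on $P/P^3$, where $P^3$ is the subgroup of cubes. An automorphism of order two gives a decomposition $P=P^+\times P^-$ into the elements it fixes and those it inverts \cite[Section~24]{Asc00}.
\item[(d)] A nonabelian simple group with a nontrivial complex projective representation of degree at most five is $A_5$, $A_6$, $A_7$, $\PSL(2,7)$, $\PSL(2,11)$ or $\PSp(4,3)$ (\cite{Bli17}, \cite{Bra67}).
\end{enumerate}

\smallskip
\noindent{\bf (2.4)} Let $E\subset\GL(V)$ be extraspecial of order $2^{1+2r}$ with center $\{\pm I\}$. We call $N=\mu E$ a \emph{Heisenberg group of rank $r$}, and we regard $\mu$ as the case $r=0$. Commutators make $\ov N=N/\mu\cong\F_2^{2r}$ a symplectic space. A symplectic basis lifts to involutions, so $r$ determines $N$ as an extension by $\mu$. There is a unique irreducible representation of $N$ in which $iI$ acts as $i$, and it has degree $2^r$. Thus $2^r$ divides $n$, and $r$ determines $N$ up to conjugacy.

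If $r=1$, then $N=\mu\circ Q_8$. The subgroup $Q_8$ is characteristic, since it is generated by the noncentral elements of order four, and $\Aut(Q_8)\cong S_4$. If $r=2$, then $N$ is irreducible. Its automorphisms that are trivial on $\mu$ and on $\ov N$ are inner. By Schur's lemma, the normalizer of $N$ in $\GL(V)$, modulo $\C^*N$, therefore embeds into $\Sp(4,2)\cong S_6$.

\smallskip
\noindent{\bf (2.5)} A smooth binary quartic form is equivalent to $x_1^4+ax_1^2x_2^2+x_2^4$ for some $a$. This form is fixed by $\langle\mu,\Diag(1,-1),(1\,2)\rangle=\mu\circ Q_8$. It has further automorphisms only if its roots are harmonic or equianharmonic, and then it is equivalent to $x_1^4+x_2^4$ or $x_1^3x_2+x_2^4$. So every admissible group in dimension two is conjugate to a subgroup of one of
$$
\cW=\Aut(x_1^4+x_2^4)=C_4\wr C_2,\qquad
\cT=\Aut(x_1^3x_2+x_2^4)=(\mu\circ Q_8)\rtimes C_3,
$$
where $C_3$ acts nontrivially. These are the groups $C_4^2\rtimes C_2$ and $C_4.A_4$ of Theorem~\ref{thm:main}. Note that $\cT\supset C_{12}$. We also write $C_4\wr S_3=\mu\times\cB$, where $\cB=C_4^2\rtimes S_3$ consists of the matrices whose nonzero entries have product $1$. By (2.1), $\cW$ embeds into $\cB$.

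\section{Examples and subgroups of prime power order}

\subsection{The examples}\label{sec:examples}
We define the groups $G_j$ and show that each of them acts. Put
$$
K_\ell=x_1^3x_2+\dots+x_{\ell-1}^3x_\ell+x_\ell^3x_1,\qquad
T_\ell=x_1^3x_2+\dots+x_{\ell-1}^3x_\ell+x_\ell^4.
$$
At a singular point of a form $f$, the equations $x_j\,\partial f/\partial x_j=0$ are linear relations among the terms of $f$. For $K_\ell$ and $T_\ell$ they force every term to vanish, and then $\partial f/\partial x_{j+1}=0$ gives $x_j=0$. So these forms are smooth. A diagonal matrix fixing $K_\ell$ or $T_\ell$ is determined by its first entry. Such matrices form cyclic groups of orders $m_\ell=|(-3)^\ell-1|$ and $4\cdot3^{\ell-1}$, respectively, where
$$
(m_1,\dots,m_5)=(4,8,28,80,244).
$$
Adjoining the cyclic permutation of the variables gives a group $\cK_\ell=C_{m_\ell}\rtimes C_\ell$ that fixes $K_\ell$.

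\begin{example}\label{ex:easy}
\begin{enumerate}
\item The Fermat form gives $G_1=\ov{C_4\wr S_5}$. Two copies of $T_2$ show that $G_6=\cT\wr C_2$ is admissible in dimension four.

\item The forms $K_4$, $K_5$, $T_4$, $T_5$ give $G_{11}=\cK_4$, $G_{12}=\ov{\cK_5}$, $G_{15}=C_{108}$, $G_{16}=C_{81}$.

\item If $\mu\times A$ is admissible in dimension three and $B$ in dimension two, then $\ov{(\mu\times A)\times B}\cong A\times B$ acts faithfully on a smooth quartic threefold. We may take $A=\PSL(2,7)$, which fixes $K_3$ in an irreducible representation \cite{Kle79}, or $A=\cB$ with the Fermat form, or $A=C_9$ with $T_3$. This gives
$$
\begin{gathered}
G_2=\PSL(2,7)\times\cT,\qquad G_4=\PSL(2,7)\times\cW,\\
G_5=\cB\times\cT,\qquad G_{10}=C_9\times\cT,\qquad G_{13}=C_9\times\cW.
\end{gathered}
$$

\item In a faithful irreducible representation of degree four, $\SL(2,7)$ fixes Edge's form
$2x_1^4+6x_1x_2x_3x_4+K_3(x_2,x_3,x_4)$ \cite{Edge47}. At a singular point, put $m=x_1x_2x_3x_4$. Then $x_1^4=-\frac34m$, and the three terms of $K_3$ equal $-\frac32m$. Multiplying gives $m^4=\frac{81}{32}m^4$. So $x_1=0$, and the other coordinates vanish because $K_3$ is smooth. Hence $G_7=\mu\circ\SL(2,7)$ is admissible.

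\item The matrices $\Diag(\omega,\omega,1,1,1)$, $\Diag(\xi_9,\xi_9^{-1},\omega^2,\omega,1)$ and $(1\,2)(3\,4)$ generate a group $G_{17}=C_3\times D_{18}$ with no nontrivial scalars. It fixes
$$
x_1^3x_3+x_2^3x_4+x_3^2x_4^2+x_3^3x_5+x_4^3x_5+x_5^4.
$$
At a singular point the first two terms vanish, and the last four, say $a,b,c,d$, satisfy $b=c=-\frac23a$ and $d=\frac13a$. Since $b^2c^2=a^3d$, they vanish too. The derivative in $x_5$ now gives $x_3=x_4=0$, and those in $x_3,x_4$ give $x_1=x_2=0$. So the form is smooth.
\end{enumerate}
\end{example}

The four remaining groups are admissible in dimension four. The first belongs to Burnside's quartic \cite[Section~272]{Bur11}.

\begin{example}\label{ex:G3}
Let $h=x_1^4+x_2^4+x_3^4+x_4^4-12m$, where $m=x_1x_2x_3x_4$. At a singular point $x_j^4=3m$ for all $j$, so $m^4=81m^4$. Hence $h$ is smooth. It is fixed by the Heisenberg group $\cH$ of rank two generated by $\mu$, the even sign changes and the double transpositions. Consider the reflections
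$$
R_1=(1\,2),\qquad R_2=(2\,3),\qquad R_3=\Diag(1,1,i,-i)\,(3\,4),\qquad R_4=I-\tfrac12J,
$$
where all entries of $J$ are $1$. Their roots $e_1-e_2$, $e_2-e_3$, $e_3+ie_4$ and $-\frac{1+i}2(1,1,1,1)$ have as Hermitian Gram matrix the Cartan matrix of type $A_4$. So they generate $S_5$ in its standard representation.

Clearly $R_1,R_2,R_3$ fix $h$ and normalize $\cH$. Write $x=y+z(1,1,1,1)$ with $\sum y_j=0$, so that $R_4$ changes the sign of $z$. The coefficients of $z^3$ and $z$ in $h$ are $-8\sum y_j$ and $4\sum y_j^3-12\sum_{j<k<l}y_jy_ky_l$, and both vanish by Newton's identities. So $R_4$ fixes $h$. It also normalizes $\cH$, since it commutes with permutations and $R_4dR_4d=-(1\,2)(3\,4)$ for $d=\Diag(1,1,-1,-1)$. As $O_2(S_5)=1$, we obtain an admissible group $G_3=\cH\rtimes S_5$ of order $7680$.

The element $R_1R_2$ of order three fixes no nonzero vector of $\ov\cH\cong\F_2^4$. Hence $S_5$ acts faithfully on $\ov\cH$, and an element of order five fixes no nonzero vector either.
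\end{example}

The surfaces in the next example are studied in \cite{FMPK16} and \cite{Dol18}.

\begin{example}\label{ex:G8}
Let $L=\SL(2,5)\subset\SL(2,\C)$ act on the space $U$ of binary cubics. This is its only faithful irreducible representation of degree four, so it extends to any group containing $L$ as a normal subgroup with cyclic quotient. In particular it extends to Schur's double cover $L\langle t\rangle$ of $S_5$, in which lifts of disjoint transpositions anticommute \cite{Sch11}. Put
$$
G_8=\langle\mu L,\xi_8t\rangle,\qquad G_9=\langle\mu L,t\rangle.
$$
These are central extensions of $S_5$ by $\mu$, with abelianizations $C_4$ and $C_2^2$, respectively. We note:
\begin{equation}\tag{$*$}\label{eq:spin}
\text{if $H\subset\GL(U)$ has normal subgroup $L$ and scalar subgroup $\mu$, then $H\in\{\mu L,G_8,G_9\}$.}
\end{equation}
Indeed, $\Aut(L)=S_5$, so by Schur's lemma $H$ is $\mu L$ or $\langle\mu L,\lambda t\rangle$, and $t^2\in L$ gives $\lambda^8=1$. The representation also extends to $\GL(2,5)$, faithfully because $\{\pm1\}$ is the only minimal normal subgroup. Comparing abelianizations, we get $G_8\cong\GL(2,5)$.

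We claim that every $S_5$-invariant quartic surface $Y\subset\P(U)$ is smooth. Each irreducible component of $Y$ is $A_5$-invariant, as there are at most four. So it is defined by an invariant of the perfect group $L$. There is no invariant of odd degree, as $-I\in L$, and none of degree two, as $U$ is irreducible and symplectic. Hence $Y$ is integral. A general plane section has at most three singular points, so the curves in the singular locus have total degree at most three. Any such curve is $A_5$-invariant and therefore spans $\P(U)$. It would be a twisted cubic with a faithful action of $S_5$, which is impossible. So the singular locus is finite.

Two general polar cubics now meet $Y$ in $36$ points, counted with multiplicity, and each singular point counts at least twice. Thus the stabilizer of a singular point has index at most $18$ in $S_5$, and so it contains $C_2^2$ or $D_{10}$. But $C_2^2$ fixes no point, since its generators lift to anticommuting matrices. Nor does $D_{10}$: an element of order five in $L$ has four distinct nonreal eigenvalues, and an element inverting it moves every eigenline. This proves the claim.

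The discriminant $\Delta$ of binary cubics is a singular $L$-invariant quartic form. By the claim, $\Delta\circ t\neq\pm\Delta$, and the two forms $\Delta\mp\Delta\circ t$ are smooth. They are fixed by $G_8$ and $G_9$, respectively.
\end{example}

\begin{example}\label{ex:G14}
Define $G_{14}=(C_8\circ Q_8)\rtimes S_3$ as follows. Write $C_8=\langle g\rangle$ and $S_3=\langle s,t\rangle$, with $s^3=t^2=1$. The group $S_3$ acts faithfully on $Q_8$, and
$$
sgs^{-1}=g,\qquad tgt^{-1}=g^5.
$$
The subgroups $S_3$ of $\Aut(Q_8)\cong S_4$ are conjugate, so this determines $G_{14}$. Its quotient by $C_8$ is $\Aut(Q_8)\cong S_4$.

Let $\GL(2,3)=Q_8\rtimes\langle\rho,\tau\rangle$ act faithfully on $\C^2$, where $\rho^3=\tau^2=1$ and $\tau\rho\tau=\rho^{-1}$. The image of $Q_8\langle\rho\rangle$ in $\PGL(2,\C)$ is $A_4$. Let $\Phi$ be a binary quartic whose roots form an $A_4$-orbit of length four, and put $\Psi=\Phi\circ\tau$. Then $Q_8$ fixes $\Phi$ and $\Psi$, while $\Phi\circ\rho=\lambda\Phi$ and $\Psi\circ\rho=\lambda^{-1}\Psi$ with $\lambda^3=1$. On $\C^2\oplus\C^2$ consider the form $a+b$, where
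$$
a(u,w)=d\Phi_u(w),\qquad b(u,w)=d\Psi_w(u).
$$
It is fixed by the diagonal action of $Q_8$ and by
$$
g(u,w)=(\xi_8u,-\xi_8w),\qquad s(u,w)=(\lambda\rho u,\lambda^{-1}\rho w),\qquad t(u,w)=(\tau w,\tau u),
$$
and these maps generate $G_{14}$.

Suppose that $(u,w)\neq0$ is a singular point of $a+b$. Since $\Phi$ and $\Psi$ are smooth, $u\neq0$ and $w\neq0$. Euler's relations in $u$ and $w$ give $3a+b=a+3b=0$ there. So the curves $a=0$ and $b=0$ in $\P^1\times\P^1$ meet nontransversally. These curves are graphs of morphisms, of bidegrees $(3,1)$ and $(1,3)$, and their intersection is an $A_4$-invariant cycle of degree $10$. All $A_4$-orbits have length $4$, $6$ or $12$, and $10=4+6$ is the only way to write $10$ as a sum of these numbers. So the cycle is reduced, a contradiction. Hence $G_{14}$ is admissible.
\end{example}

\subsection{Smoothness and eigenvalues}
For a subgroup $A\subset\Gamma$ and a character $\chi\colon A\to\C^*$, let $V_\chi$ be the $\chi$-eigenspace. Its dimension is the \emph{multiplicity} of $\chi$. We write $V^A$ for the fixed space.

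\begin{lemma}\label{lem:gradient}
We have $\dim V_\chi\leq\dim V_{\chi^{-3}}$. If $\chi^4=1$, then $F|_{V_\chi}$ is smooth. In particular, $F|_{V^A}$ is smooth.
\end{lemma}
\begin{proof}
Let $0\neq v\in V_\chi$. From $dF_{av}(aw)=dF_v(w)$ we get $dF_v(aw)=\chi(a)^{-3}dF_v(w)$ for $a\in A$ and $w\in V$. So the nonzero functional $dF_v$ is nonzero on $V_{\chi^{-3}}$. This proves the second assertion. It also gives $\dim V_{\chi^{-3}}$ cubic forms on $V_\chi$ with no common nontrivial zero, which proves the first.
\end{proof}

Iterating the inequality gives the following.

\begin{corollary}\label{cor:mult}
Suppose that $V_\chi\neq0$.
\begin{enumerate}
\item If the order of $\chi$ is prime to $3$, then $\chi,\chi^{-3},\chi^9,\dots$ form a \emph{cycle} of characters of equal multiplicity. If its length is $\ell$, then $\chi^{m_\ell}=1$. In particular, $11\nmid|\Gamma|$, and an element of order five has each primitive fifth root of unity as a simple eigenvalue.
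\item If $\chi$ has order $3^k$, then $\chi,\chi^{-3},\dots,1$ form a \emph{chain} of $k+1$ distinct characters of nondecreasing multiplicity. In particular, a $3$-element with simple eigenvalue $1$ has no multiple eigenvalue, and no element has both $\omega$ and $\omega^2$ as multiple eigenvalues.
\end{enumerate}
\end{corollary}

\subsection{The $3$-subgroups}

\begin{lemma}\label{lem:three}
Let $P$ be a $3$-subgroup of $\Gamma$.
\begin{enumerate}
\item Either $P$ is cyclic of order at most $3^{n-1}$, or $P\cong C_{3^k}\times C_3$ with $1\leq k\leq n-3$.
\item If $t\in\Gamma$ induces an automorphism of order two of $P$, then $P^-\cong C_{3^k}$ with $2k+1\leq n$, and $|P^+|\leq3$.
\item If $n=4$ and $P$ normalizes a Heisenberg group $N$ of positive rank, then $P$ embeds into $C_9$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Corollary~\ref{cor:mult}(2) throughout.

(1) If $P$ is nonabelian, then $V$ has one irreducible constituent of degree three, and the others have degree one. A central element of order three in the derived subgroup then has $\omega$ or $\omega^2$ as a triple eigenvalue, which forces $n\geq6$. So $P$ is abelian. If $C_{3^k}^d\subset P$, then $d$ of the characters of this subgroup on $V$ form a basis of its dual. Some element therefore has the eigenvalue $\xi_{3^k}$ at least $d$ times, and $d(k+1)\leq n$. This settles the cyclic case and excludes $C_3^3$ and $C_9^2$.

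Suppose that $P\cong C_{3^k}\times C_3$ with $k\geq1$ and $n\leq k+2$. Choose a character $\chi$ of order $3^k$ in $V$. Its chain lies in $\langle\chi\rangle$, so $V$ consists of this chain and one more character $\psi\notin\langle\chi\rangle$, all simple. The character $\psi^{-3}$ lies in the chain and is not $\chi$. So it equals $\theta^{-3}$ for some $\theta\neq1$ in the chain. Then $\psi\theta^{-1}$ has order three, and the dual of $P$ is $\langle\chi\rangle\times\langle\psi\theta^{-1}\rangle$. Take $g\in P$ with $\chi(g)=\xi_{3^k}$ and $\psi(g)=\theta(g)$. It has $1$ as a simple eigenvalue and $\theta(g)$ as a double one, a contradiction.

(2) The characters of $P^-$ on $V$ are permuted by inversion. If $P^-\supset C_3^2$, some element has $\omega$ as a multiple eigenvalue, as in (1), and hence also $\omega^2$. This is impossible, so $P^-\cong C_{3^k}$. The chains of a faithful character and of its inverse meet only in $1$, whence $2k+1\leq n$.

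By (1), $P^+$ is cyclic. Suppose that it contains an element $g$ of order nine, so that $n=5$. An element $s\in P^-$ of order three has eigenvalues $\omega,\omega^2,1,1,1$. As $t$ commutes with $g$ and interchanges the first two eigenlines, $g$ acts on both by the same scalar $\lambda$. A double eigenvalue cannot have order nine, so $\lambda^3=1$. Thus $g$ has order nine on $V^{\langle s\rangle}$. Since $F$ is smooth on this space, $g$ has eigenvalues $\zeta,\zeta^{-3},1$ on it, with $\zeta$ of order nine. Now $g$ (if $\lambda\neq1$) or $gs$ (if $\lambda=1$) has $1$ as a simple eigenvalue and also has a multiple one, a contradiction.

(3) By (1), it suffices to exclude $P\cong C_3^2$ and $P\cong C_{27}$. The space $\ov N$ contains $1$ or $20$ nondegenerate planes, so $P$ stabilizes one of them. Its preimage $\mu\circ Q_8$ acts on the first factor of a decomposition $V=\C^2\otimes\C^2$. By the Skolem--Noether theorem, $P$ consists of matrices $a\otimes b$. Its two images in $\PGL(2,\C)$ are cyclic, hence diagonalizable. Since $V^P\neq0$, the characters of $P$ on $V$ thus have the form $1,\alpha,\beta,\alpha\beta$. For $C_3^2$, some element would have eigenvalues $1,\omega,\omega,\omega^2$, which is impossible. For $C_{27}$, at least two of the characters would have order $27$, whereas the four must form a chain.
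\end{proof}

\subsection{Normal subgroups of indecomposable groups}

\begin{lemma}\label{lem:klein}
Let $\Gamma$ be indecomposable. Suppose that it has an abelian normal subgroup $A$ which is either a nontrivial $p$-group with $p\geq5$, or a cyclic group of order $16$ containing $\mu$. Then $\Gamma$ is conjugate to a subgroup of $\cK_n$.
\end{lemma}
\begin{proof}
No nontrivial character of $A$ on $V$ has order dividing $8$, so each lies on a cycle of length $\ell\geq3$. As $n\leq5$, there is exactly one such cycle, and it has multiplicity one. Write $V=U\oplus V^A$, where $U$ has a basis $e_j$, $j\in\mathbb Z/\ell$, of eigenvectors with characters $\chi_{j+1}=\chi_j^{-3}$. The action of $\Gamma$ on characters commutes with $\chi\mapsto\chi^{-3}$. So $\Gamma$ permutes the lines $\C e_j$ by rotations, and it fixes the sum of the terms $x_j^3x_{j+1}$ of $F|_U$. Their coefficients $dF_{e_j}(e_{j+1})$ are nonzero by the proof of Lemma~\ref{lem:gradient}. After rescaling the $e_j$, this sum is $K_\ell$, and $\Gamma|_U\subset\cK_\ell$. Finally, $\Gamma$ fixes $K_\ell+F|_{V^A}$, so indecomposability gives $V^A=0$.
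\end{proof}

\begin{lemma}\label{lem:hall}
Let $\Gamma$ be indecomposable with $n\geq3$, and let $Q=O_2(\Gamma)$. Then the center $Z$ of $Q$ is cyclic, and $Q=ZN$ for a Heisenberg group $N$ that is normal in $\Gamma$. The space $\ov N\cong Q/Z$ has no nonzero $\Gamma$-stable totally isotropic subspace. If $Q\neq\mu$, then $n=4$.
\end{lemma}
\begin{proof}
Let $A$ be an abelian normal $2$-subgroup of $\Gamma$. The eigenspaces of $\{a\in A\mid a^2=1\}$ are permuted by $\Gamma$, and $F$ is smooth on each by Lemma~\ref{lem:gradient}. So there is only one, and $A$ is cyclic.

Hence $Z$ is cyclic and $Q=E\circ D$ as in (2.3)(b). Since $Z=Z(E)Z(D)$ contains $\mu$, the group $D$ is cyclic, and $Q=ZE$. The Heisenberg group $N=\mu E$ equals $\{q\in Q\mid q^4=1\}$, so it is normal in $\Gamma$. The preimage of a nonzero stable totally isotropic subspace of $\ov N$ would be a noncyclic abelian normal subgroup. If $N\neq\mu$, then $n$ is even by (2.4). If $Z\neq\mu$, the characters of $C_8\subset Z$ on $V$ are faithful and fall into cycles of length two, so $n$ is again even.
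\end{proof}

In the next two sections, $\Gamma$ is indecomposable and $3\leq n\leq5$. We keep the notation $Q$, $Z$, $N$, and we let $r\leq2$ be the rank of $N$.

\section{The case of a prime divisor $p\geq5$}\label{sec:large}

\begin{theorem}\label{thm:large}
Suppose that a prime $p\geq5$ divides $|\Gamma|$. If $n=3$, then $\ov\Gamma$ embeds into $\PSL(2,7)$. If $n=4$, then $\Gamma$ embeds into $G_3$, $G_7$, $G_8$, $G_9$ or $G_{11}$. If $n=5$, then $\ov\Gamma$ embeds into $G_{12}$.
\end{theorem}

\subsection{Components and Heisenberg groups}

\begin{lemma}\label{lem:component}
If $\Gamma$ has a component $L$, then either $n=3$ and $\ov\Gamma\cong\PSL(2,7)$, or $n=4$ and $\Gamma$ embeds into $G_3$, $G_7$, $G_8$ or $G_9$.
\end{lemma}
\begin{proof}
The group $L/Z(L)$ appears in (2.3)(d), and it is not $\PSL(2,11)$ by Corollary~\ref{cor:mult}(1). Suppose that it contains $A_6$. The preimage of $\langle(1\,2\,3),(4\,5\,6)\rangle$ in $L$ is nilpotent, and a lift of $(1\,2)(4\,5)$ acts as an involution on its Sylow $3$-subgroup $P$. Then $P^-$ maps onto $C_3^2$, contrary to Lemma~\ref{lem:three}(2). This excludes $A_6$, $A_7$ and $\PSp(4,3)$. So $L$ is a quotient of $\SL(2,q)$ with $q=5$ or $7$.

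Consider the nontrivial irreducible representations of degree at most five. For $q=7$ they are two dual pairs, of degrees three and four, and the outer automorphism interchanges the members of each pair. For $q=5$, an element of order three has both $\omega$ and $\omega^2$ as eigenvalues in each of them, and has each twice in degree five. By Corollary~\ref{cor:mult}(2), $V$ then has only one nontrivial constituent, of degree at most four. By Corollary~\ref{cor:mult}(1), its degree is four. Thus in both cases
$$
V=U\oplus V^L,\qquad U\text{ irreducible of dimension $3$ or $4$}.
$$
A second component would act on $U$ by scalars, hence trivially, leaving no room for its own constituent of degree at least three. So $L$ is normal, and $\Gamma$ preserves $U$ and $V^L$.

We have $F|_U\neq0$. Otherwise the map $u\mapsto dF_u$ on $U$ would be given by $\dim V^L<\dim U$ cubic forms, and would have a nontrivial zero. So the scalar subgroup of $H=\Gamma|_U$ is $\mu$. We now apply Schur's lemma.
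\begin{itemize}
\item If $q=7$, then $H$ induces only inner automorphisms of $L$. So $H=\mu L$ is conjugate to the group $\mu\times\PSL(2,7)$ or $G_7$ of Example~\ref{ex:easy}.
\item If $L=\SL(2,5)$, then $H$ is conjugate to a subgroup of $G_8$ or $G_9$ by \eqref{eq:spin}.
\item If $L=A_5$, then $H\subset\C^*S_5$, with $S_5$ in its standard representation. For a transposition $\tau$, the quartic form $F|_U-F|_U\circ\tau$ is alternating. It vanishes on ten reflecting hyperplanes, so it is zero. Hence $S_5$ fixes $F|_U$, and $H\subset\mu\times S_5$. This group is conjugate to a subgroup of $G_3$ by Example~\ref{ex:G3}.
\end{itemize}
In each case $H$ fixes a smooth form $f$ on $U$. Then $\Gamma$ fixes $f+F|_{V^L}$, so $V^L=0$ and $\Gamma=H$.
\end{proof}

\begin{lemma}\label{lem:burnside}
If $r=2$ and $5$ divides $|\Gamma|$, then $\Gamma$ is conjugate to a subgroup of $G_3$.
\end{lemma}
\begin{proof}
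Let $\sigma\in\Gamma$ have order five. By (2.4) and Sylow's theorem, we may assume that $N=\cH$ and that $\sigma$ is a scalar multiple of an element of order five in $G_3$. Both elements have determinant $1$ by Corollary~\ref{cor:mult}(1), so they are equal.

The Frobenius group $\cH\langle\sigma\rangle/\mu$ of order $80$ acts on the $35$-dimensional space of quartic forms. Its $15$ involutions lift to matrices with eigenvalues $1,1,-1,-1$. Its $64$ elements of order five lift to matrices whose eigenvalues are the four primitive fifth roots of unity. Their traces on quartic forms are the coefficients of $z^4$ in $(1-z^2)^{-2}$ and $(1-z)/(1-z^5)$, namely $3$ and $0$. So the invariants form a space of dimension $(35+15\cdot3)/80=1$, and $F$ is a multiple of the form $h$ of Example~\ref{ex:G3}.

Thus $H=\langle\Gamma,G_3\rangle$ fixes $h$ and normalizes $\cH$. It is admissible, with $S_5\subset H/\cH\subset S_6$. By Lemma~\ref{lem:three}(3), $H/\cH\neq S_6$. Since $S_6$ has no subgroup of index three, $H=G_3$.
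\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}
If $O_q(\Gamma)\neq1$ for a prime $q\geq5$, apply Lemma~\ref{lem:klein} to its center, and note that $\ov{\cK_3}=C_7\rtimes C_3$ embeds into $\PSL(2,7)$. If $\Gamma$ has a component, apply Lemma~\ref{lem:component}. Otherwise, by (2.3)(a), an element of order $p$ acts nontrivially on $ZN\times O_3(\Gamma)$. It centralizes the cyclic $2$-group $Z$. It also centralizes $O_3(\Gamma)$, by Lemma~\ref{lem:three}(1) and (2.3)(c), since $|\GL(2,3)|=48$. So it acts nontrivially on $N$. By (2.4), $r=2$ and $p=5$, and Lemma~\ref{lem:burnside} applies.\qed

\section{The case of order $2^a3^b$}\label{sec:small}

\begin{theorem}\label{thm:small}
Suppose that $|\Gamma|=2^a3^b$. If $n=3$, then $\ov\Gamma$ embeds into $C_9$ or $S_3$. If $n=4$, then $\Gamma$ embeds into $G_6$, $G_{10}$, $G_{11}$, $G_{14}$ or $G_{15}$. If $n=5$, then $\ov\Gamma$ embeds into $G_{16}$ or $G_{17}$.
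\end{theorem}

In this section $|\Gamma|=2^a3^b$, and $P$ is a Sylow $3$-subgroup of $\Gamma$.

\subsection{A subgroup of index at most two}

\begin{lemma}\label{lem:index}
Either $\Gamma=QP$, or $\Gamma=QP\langle t\rangle$, where $t$ induces an automorphism of order two of $P$ and $t^2\in C_Q(P)$.
\end{lemma}
\begin{proof}
The group $\Gamma/Q$ is solvable by Burnside's theorem, and $O_2(\Gamma/Q)=1$. So $O_3(\Gamma/Q)$ contains its centralizer by (2.3)(a). As $P$ is abelian, $O_3(\Gamma/Q)=QP/Q$. The Frattini argument gives $\Gamma=QPH$, where $H$ is a Sylow $2$-subgroup of the normalizer of $P$. Since $QP/Q$ contains its centralizer, $C_H(P)\subset Q$.

It remains to show that $|H/C_H(P)|\leq2$. This group acts faithfully on $P/P^3$, so the assertion is clear if $P$ is cyclic. Otherwise it is a $2$-subgroup of $\GL(2,3)$, and it does not contain $-I$ by Lemma~\ref{lem:three}(2). Since $-I$ is the only involution of $\SL(2,3)$, the determinant is injective on it.
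\end{proof}

\begin{lemma}\label{lem:rank}
We have $C_Q(P)=Z$ and $r\leq1$.
\end{lemma}
\begin{proof}
The group $Q$ acts trivially on $\ov N$. If $P$ had a nonzero fixed space in $\ov N$, the $2$-group $\Gamma/QP$ would fix a nonzero vector in it, contrary to Lemma~\ref{lem:hall}. As $P$ centralizes the cyclic group $Z$, we get $C_Q(P)=Z$.

Suppose that $r=2$. Then $P$ is nontrivial, embeds into $S_6$, and is cyclic by Lemma~\ref{lem:three}(3). So $\Gamma/Q$ is $C_3$ or $S_3$. Each of these groups has just one nontrivial irreducible module over $\F_2$, of dimension two. A minimal submodule $M$ of $\ov N$ is therefore a plane. It is nondegenerate by Lemma~\ref{lem:hall}, so $\ov N=M\oplus M^\perp$, and $M^\perp\cong M$ as modules. A plane over $\F_2$ carries only one nonzero alternating form, so a module isomorphism $M\to M^\perp$ is an isometry. Its graph is stable and totally isotropic, a contradiction.
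\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
If $|Z|\geq16$, then $n=4$ and $\Gamma$ embeds into $G_{11}$ by Lemma~\ref{lem:klein}. By Lemma~\ref{lem:rank}, three cases remain. In the last two, $n=4$.

\smallskip
\emph{Case $Q=\mu$.} By Lemma~\ref{lem:index}, $\ov\Gamma$ is $P$ or $P^+\times(P^-\rtimes C_2)$. Lemma~\ref{lem:three} embeds this group into $C_9$ or $S_3$ if $n=3$, and into $C_{81}$ or $C_3\times D_{18}$ if $n=5$.

Let $n=4$. If $\Gamma=\mu\times P$, it embeds into $C_{108}=G_{15}$ or $C_{12}^2\subset G_6$. Otherwise $A=\mu\times P^+\times P^-$ has index two, with $|P^+|\leq3$ and $|P^-|=3$. Choose a character $\chi$ of $A$ that is faithful on each of the three factors. Then $\chi$ and its conjugate by $t$ have trivial common kernel. So the representation induced from $\chi$ embeds $\Gamma$ into $C_{12}\wr C_2\subset G_6$.

\smallskip
\emph{Case $Q=\mu\circ Q_8$.} The group $P$ acts nontrivially on $Q$, and it is $C_3$ or $C_9$ by Lemma~\ref{lem:three}(3). If $P\cong C_3$, then $QP\cong\cT$. A group containing $\cT$ with index at most two embeds into $\cT\wr C_2=G_6$, by the usual embedding of an extension into a wreath product. If $P\cong C_9$, then $\Gamma=QP$ by Lemma~\ref{lem:three}(2). The subgroup $P^3$ is central, and $\Gamma$ embeds into $\Gamma/Q\times\Gamma/P^3\cong C_9\times\cT=G_{10}$.

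\smallskip
\emph{Case $Q=C_8$ or $C_8\circ Q_8$.} Write $Z=\langle g\rangle$ with $g^2=iI$. By Corollary~\ref{cor:mult}(1), the eigenspaces $U_\pm$ of $g$ for $\pm\xi_8$ are planes. If $P=1$, then $\Gamma=Q$ embeds into $G_{14}$, so assume that $P\neq1$. For a nontrivial subgroup $S\subset P$, the space $V^S$ is nonzero, proper and $g$-stable, and $F$ is smooth on it. By Corollary~\ref{cor:mult}(1) again, it meets each of $U_\pm$ in a line. In particular $V^S=V^P$ for all such $S$. So every nontrivial character $\chi$ of $P$ on $V$ is faithful. As $\chi^{-3}$ is not faithful, it is trivial, and $P=\langle s\rangle$ has order three. If $r=1$, then $s$ acts nontrivially on $Q_8$ by Lemma~\ref{lem:rank}. Thus $QP$ embeds into $G_{14}$.

Suppose that $\Gamma\neq QP$. The element $t$ inverts $s$, and $\det(s|_{U_+})=\omega^{\pm1}$, so $t$ cannot preserve $U_+$. Hence $tgt^{-1}=-g=g^5$. The element $t^2$ lies in $C_Q(P)=Z$ and commutes with $t$, so it lies in $\mu$. Since $(tg)^2=-it^2$, we may multiply $t$ by a power of $g$ and assume that $t^2=1$. Then $\Gamma=Q\rtimes\langle s,t\rangle$ with $\langle s,t\rangle\cong S_3$, and the action is that of Example~\ref{ex:G14}. So $\Gamma$ embeds into $G_{14}$.\qed

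\section{Proof of the main result}

\subsection{Decomposable groups}

\begin{lemma}\label{lem:decomposable}
A decomposable group $\Gamma$ is conjugate to a subgroup of $C_4\wr S_n$, or of $\cT\wr C_2$ with $n=4$, or of a product $\Gamma_1\times\Gamma_2$ of admissible groups on nonzero complementary subspaces.
\end{lemma}
\begin{proof}
Use the notation of (2.2). If $\Gamma$ is intransitive on the $V_j$, separate one orbit from the others to obtain $\Gamma_1\times\Gamma_2$. Otherwise the forms $f_j$ are equivalent, and $\Gamma\subset\Aut(f_1)\wr S_k$. Then either $\dim V_1=1$, or $\dim V_1=k=2$. In the latter case we use (2.5) and $\cW\wr C_2\subset C_4\wr S_4$.
\end{proof}

\begin{lemma}\label{lem:ternary}
If $n=3$, then $\Gamma=\mu\times A$, where $A$ embeds into $\PSL(2,7)$, $\cB$, $\cT$ or $C_9$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:mult}(1), a $2$-element $g$ satisfies $\det g=\det g^{-3}$. So the $2$-part of the determinant is a homomorphism $\Gamma\to\langle i\rangle$. It is bijective on $\mu$, and its kernel $A\cong\ov\Gamma$ is a complement. If $\Gamma$ is indecomposable, apply Theorems~\ref{thm:large} and~\ref{thm:small}, noting that $S_3\subset\cB$. Otherwise Lemma~\ref{lem:decomposable} embeds $\ov\Gamma$ into $\cB$ or into an admissible group in dimension two, hence into $\cB$ or $\cT$.
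\end{proof}

\subsection{Maximality}

\begin{lemma}\label{lem:maximal}
If $j\neq k$, then $G_j$ does not embed into $G_k$.
\end{lemma}
\begin{proof}
The pairs for which $|G_j|$ divides $|G_k|$ are the following:
$$
\begin{array}{c|c|c|c|c|c|c|c|c|c}
j&3&5,6&7&8,9&11&13&14&15&17\\ \hline
k&1&5,6&2,4&1,3,8,9&1,3&2,5,6&1,\dots,6&10&10,15
\end{array}
$$

The derived subgroups of $O_2(G_5)=C_4^2\times(\mu\circ Q_8)$ and $O_2(G_6)=(\mu\circ Q_8)^2$ have different orders. A perfect subgroup of $G_2$ or $G_4$ lies in $\PSL(2,7)$, whereas $G_7\supset\SL(2,7)$. The groups $G_2,G_5,G_6$ have no element of order $9$, and $G_{10}$ has none of order $27$. The groups $G_{10}$ and $G_{15}$ have normal Sylow $2$-subgroups, and $G_{17}$ does not. This settles $j=5,6,7,13,15,17$.

The centralizer of an element of order five is $C_5$ in $G_1$, and $C_{20}$ in $G_3$ by Example~\ref{ex:G3}. But $G_3,G_8,G_9$ contain $C_{20}$, and $G_{11}$ contains $C_{80}$. By Example~\ref{ex:G3} again, the normalizer of a subgroup of order three in $G_3$ is $\mu\times S_3\times C_2$, whose Sylow $2$-subgroups are abelian. In $G_8$ and $G_9$, the corresponding normalizer contains anticommuting lifts of $(1\,2)$ and $(4\,5)$. Finally, $G_8$ and $G_9$ have different abelianizations. This settles $j=3,8,9,11$.

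Let $j=14$, and take $g,s,t$ as in Example~\ref{ex:G14}. A normal subgroup of $G_{14}$ that meets $Q_8$ trivially centralizes it, and so lies in $\langle g\rangle$. Hence $\langle g^4\rangle$ is the only minimal normal subgroup. It follows that if $G_{14}$ embeds into a direct product, it embeds into a factor. This excludes $G_2$, $G_4$, $G_5$ and $\cB\times\cW$, whose factors have order less than $192$.

Suppose that $G_{14}\subset G_1=C_4^4\rtimes S_5$. The image of $g$ in $S_5$ is a nontrivial $2$-element commuting with a $3$-cycle, hence a transposition. As $\langle g\rangle$ is normal, $G_{14}$ lies in the preimage $\cB\times\cW$ of $S_3\times S_2$, which we have excluded. Suppose that $G_{14}\subset G_6$. No element of $\cT^2$ has order eight or inverts an element of order three. So $g$, $t$ and $tg$ all lie outside $\cT^2$, which is impossible for a subgroup of index two.
\end{proof}

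\subsection{Proof of Theorem~\ref{thm:main}}
Each $G_j$ acts faithfully on a smooth quartic threefold by Section~\ref{sec:examples}, and none embeds into another by Lemma~\ref{lem:maximal}. Call a group \emph{listed} if it embeds into some $G_j$. We must show that $\ov\Gamma$ is listed when $n=5$.

First, the eight products $A\times B$ with $A\in\{\PSL(2,7),\cB,\cT,C_9\}$ and $B\in\{\cT,\cW\}$ are listed. Five of them are $G_2,G_4,G_5,G_{10},G_{13}$, and the others are
$$
\cB\times\cW\subset G_1,\qquad\cT\times\cW\subset G_5,\qquad\cT\times\cT\subset G_6.
$$

Next, every admissible group $\Gamma$ in dimension four is listed. If it is indecomposable, this follows from Theorems~\ref{thm:large} and~\ref{thm:small}. Otherwise apply Lemma~\ref{lem:decomposable}. The groups $C_4\wr S_4\subset G_1$ and $\cT\wr C_2=G_6$ are listed. A product $\Gamma_1\times\Gamma_2$ with dimensions $(2,2)$ or $(3,1)$ embeds into one of the eight products, by (2.5), Lemma~\ref{lem:ternary} and the embeddings $C_4^2\subset\cW\subset\cB$.

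Finally, let $n=5$. If $\Gamma$ is indecomposable, Theorems~\ref{thm:large} and~\ref{thm:small} apply again. If $\Gamma\subset C_4\wr S_5$, then $\ov\Gamma\subset G_1$. Otherwise $\Gamma\subset\Gamma_1\times\Gamma_2$ with dimensions $(4,1)$ or $(3,2)$. In the first case $\ov\Gamma$ embeds into $\Gamma_1$, which is listed. In the second case $\Gamma_1=\mu\times A$ as in Lemma~\ref{lem:ternary}, and $\ov\Gamma$ embeds into $A\times\Gamma_2$, hence into one of the eight products.\qed

\end{document}
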